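\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Cauchy Problem for Capillary Jets via the Hessian of the Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

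\begin{document}

\begin{abstract}
Using paradifferential calculus, Yang proved that capillary jets without axial symmetry are locally well-posed in $H^{s+\frac12}\times H^s$ for every $s>3$. We give a short and self-contained proof of this theorem, including the continuity of the flow map. It rests on two facts: the Hessian of the Hamiltonian is bounded on $H^1\times H^{\frac12}$, and it is coercive there up to a weaker norm. All higher order estimates follow from these facts by the invariance of the system under translations in space and time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History of the problem}

Plateau and Rayleigh explained the break-up of a liquid column as an instability caused by surface tension; the physics is surveyed in \cite{EV}. The Cauchy theory of ideal fluids with surface tension came much later. Beyer-G\"unther \cite{BG} treated irrotational drops by an abstract existence theorem for Hamiltonian systems, and rotational flows were studied in \cite{Sc,CS,SZ08,SZ11}. For water waves, Alazard-Burq-Zuily \cite{ABZ} used paradifferential calculus to reach every Sobolev index for which the velocity is Lipschitz. Their method was carried over to axisymmetric jets by Huang-Karakhanyan \cite{HK} and to general jets by Yang \cite{Ya}. Invariant manifolds for axisymmetric jets have since been constructed by Shao-Yang \cite{SY}.

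To our knowledge, \cite{Ya} contains the only proof for general jets in the whole range $s>3$. It computes the two leading symbols of the Dirichlet-to-Neumann operator, passes to Alinhac's good unknown, symmetrizes the system, and controls the variation of the remainders through a shape derivative formula. None of these steps occurs below.

The closest work in spirit, besides \cite{BG}, is the recent paper of Shatah-Zeng \cite{SZ26}. They give an abstract well-posedness theory based on a state-dependent energy for the linearized equation, and apply it to capillary water waves. That theory is set in a discrete scale of spaces, assumes bounds for the linearized operator at each level of the scale, and proceeds by quasilinearization, linear evolution operators and a fixed point argument. Here the linearized operator is estimated directly at one level only, the approximate systems are ordinary differential equations, and all real $s>3$ are reached.

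\subsection{Setting of the problem}

Let $(r,\theta,z)$ be cylindrical coordinates and $x=(\theta,z)\in\M$. Two cases are treated at once: $\M=\T\times\R$ (perturbative case) and $\M=\T\times(\R/L\Z)$ (periodic case). Fix a radius $R>0$ and a surface tension coefficient $\sigma>0$. At a given time, the fluid occupies $\Omega=\{r<\eta(x)\}$, with boundary $\Sigma$. The velocity potential $\phi\in H^1(\Omega)$ is the harmonic function with trace $\psi(x)$ on $\Sigma$. We write
\[
\bar\nabla=e_\theta\,\eta^{-1}\partial_\theta+e_z\,\partial_z,\qquad l=\sqrt{1+|\bar\nabla\eta|^2},\qquad \nabla\phi|_\Sigma=Be_r+V,\quad V\perp e_r .
\]
The Craig-Sulem-Zakharov formulation \cite{Za,CrS} of the problem, as derived in \cite{Ya}, is
\begin{equation}\label{WW}
\eta_t=G(\eta)\psi,\qquad \psi_t+\sigma\Big(H-\frac1{2R}\Big)+N=0,
\end{equation}
where
\begin{gather*}
G(\eta)\psi=B-V\cdot\bar\nabla\eta,\qquad N=BV\cdot\bar\nabla\eta+\frac{|V|^2-B^2}{2},\\
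2H=\frac1{\eta l}-\frac1\eta\partial_\theta\Big(\frac{\eta_\theta}{\eta l}\Big)-\partial_z\Big(\frac{\eta_z}{l}\Big).
\end{gather*}
Since $\bar\nabla\psi=V+B\bar\nabla\eta$, we also have
\begin{equation}\label{N}
N=\frac{B^2+|V|^2}2-B\,G(\eta)\psi=\frac{|\bar\nabla\psi|^2}{2}-\frac{\big(G(\eta)\psi+\bar\nabla\psi\cdot\bar\nabla\eta\big)^2}{2l^2}.
\end{equation}
In the periodic case $R$ is arbitrary, and the constant $1/(2R)$ can be removed by subtracting $\sigma t/(2R)$ from $\psi$. A solution of \eqref{WW} is always required to satisfy $\inf\eta(t)>0$ for each $t$.

\subsection{Main results}

We prove the following two statements, which contain Theorems 1.1 and 1.2 of \cite{Ya}.

\begin{theorem}\label{thm:main}
Let $s>3$ and $(\eta_0-R,\psi_0)\in H^{s+\frac12}(\M)\times H^s(\M)$ with $\inf\eta_0>0$. There is $T>0$ such that \eqref{WW} has a solution
\[
(\eta-R,\psi)\in C\big([0,T];H^{s+\frac12}(\M)\times H^s(\M)\big)
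\]
with initial data $(\eta_0,\psi_0)$, and $\eta$ stays between two positive constants. Two solutions of this regularity with the same data agree as long as both are defined.
\end{theorem}

\begin{theorem}\label{thm:flow}
Let $s>3$ and $M>0$. One time $T>0$ serves for all data with $\|(\eta_0-R,\psi_0)\|_{H^{s+1/2}\times H^s}<M$ and $\inf\eta_0>1/M$. On this set, the flow map $(\eta_0-R,\psi_0)\mapsto(\eta-R,\psi)$ is continuous with values in $C([0,T];H^{s+\frac12}\times H^s)$.
\end{theorem}

\subsection{Idea of the proof}

Let $X^\mu=H^{\mu+\frac12}\times H^\mu$. In the variables $u=(q,\psi)$, with $q=(\eta^2-R^2)/2$, the system \eqref{WW} is a canonical Hamiltonian system $u_t=F(u)$. For a solution $w$ of the linearized equation one has, formally,
\begin{equation}\label{idea}
\frac{d}{dt}\,\Ham''(u)[w,w]=\Ham'''(u)[u_t,w,w].
\end{equation}

\subsubsection{The Hessian}
H\"older's inequality shows that $\Ham''(u)$ is a bounded form on $X^{1/2}$ which depends smoothly on $u\in X^\nu$, for $\nu>\frac32$. The condition $s>3$ says exactly that $u_t\in X^{s-3/2}$ lies in such a space. Formula \eqref{N} shows that $\Ham''(u)$ is coercive up to a weaker norm. Thus \eqref{idea} gives an energy estimate in $X^{1/2}$, and it does so for Galerkin approximations as well.

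\subsubsection{Higher regularity}
Since $F$ commutes with translations, the bounds on the Hessian imply tame estimates for $F$ in all higher norms. We then apply \eqref{idea} to $w=\partial_t^ku$. A time derivative is worth $\frac32$ space derivatives, so the terms produced by the Leibniz rule are bounded by the energy and need no symmetrization.

\subsubsection{Cauchy problem}
We obtain a Lipschitz bound in $X^{1/2}$ and a linear bound in $X^{(3k+1)/2}$. A dyadic decomposition of the data turns these into convergence in $C([0,T];X^s)$ and continuity of the flow map.

\subsubsection{Origin of the ingredients}
The Hessian is a classical energy for linearized Hamiltonian systems; for capillary problems, compare \cite{BG,SZ26}. Time derivatives are used in the presence of surface tension in \cite{Sc,CS,RT} and \cite[Chapter 9]{La}. The use of invariance to get higher order estimates for free boundary operators appears in \cite{GP,BG}, and the telescoping sum in Proposition \ref{prop:tame} is Meyer's \cite{Me}. The last step is the Bona-Smith argument \cite{BS} with Tao's frequency envelopes, in the form given in \cite{IT,ABITZ}. Our contribution is to reduce the whole theorem to Propositions \ref{prop:hess} and \ref{prop:garding}, and to prove these in a few lines.

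\subsection{Plan of the paper}

Section \ref{S2} bounds the Hessian and identifies the Hamiltonian vector field. Section \ref{S3} proves the tame estimates and the coercivity. The theorems are proved in Section \ref{S4}. Appendix \ref{SA} collects some elementary facts on Sobolev spaces. Only textbook results are quoted without proof.

\subsection{Notations and conventions}

Given $s>3$, we fix once and for all
\[
\tfrac32<\nu<2\quad\text{such that}\quad s_0:=\nu+\tfrac32<s,\qquad\text{and we set }\kappa:=\nu-\tfrac12>1 .
\]

- We write $\Lambda=(1-\partial_\theta^2-\partial_z^2)^{1/2}$, and $\|u\|_\mu^2=\|\Lambda^{\mu+\frac12}q\|_{L^2}^2+\|\Lambda^\mu\psi\|_{L^2}^2$ for the norm of $X^\mu$. This norm is increasing and log-convex in $\mu$. In particular,
\begin{equation}\label{convex}
\|u\|_a\|u\|_b\le\|u\|_c\|u\|_{a+b-c}\qquad\text{if }c\le a,b .
\end{equation}

- For $h\in\R^2$, $\tau_h$ is the translation by $h$ in $x$, and $\delta_h=\tau_h-I$.

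- For $\mu\ge\nu$ and $M>R^{-2}$, we set
\[
\U^\mu_M=\big\{u\in X^\mu:\ \|u\|_\mu<M,\ \inf(R^2+2q)>1/M\big\},\qquad \U^\mu=\bigcup_M\U^\mu_M .
\]
These sets are open in $X^\mu$, convex, invariant under $\tau_h$, and contain $0$. On them, $\eta=(R^2+2q)^{1/2}$.

- Constants $C,c>0$ may depend on $M$, $R$, $\sigma$, $L$, Sobolev indices and orders of differentiation. They never depend on the Galerkin cutoff.

- $P_j$ is the orthogonal projection on the frequencies $|\xi|\le2^j$, and $P_\infty=I$. Since $\|q-P_jq\|_{L^\infty}\le C2^{-j}\|u\|_\nu$, there is $j_0=j_0(M)$ such that
\begin{equation}\label{j0}
P_j\,\U^\mu_M\subset\U^\mu_{2M}\qquad\text{for }j\ge j_0 .
\end{equation}
Given $j_0$, we set $\Delta_{j_0}=P_{j_0}$ and $\Delta_j=P_j-P_{j-1}$ for $j>j_0$.

- A map from $\U^\nu$ to a Banach space is called \emph{regular} if it is $C^\infty$, and it and each of its derivatives are bounded on every $\U^\nu_M$. Continuous multilinear operations preserve regularity. So does the inversion of operators, provided that the inverses are bounded on every $\U^\nu_M$. If $f$ is smooth on $\{R^2+2q>0\}\times\R^2$, then $u\mapsto f(q,\nabla q)$ is regular with values in the algebra $\R+H^\kappa$ (see Appendix \ref{SA}).

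\section{Preliminaries}\label{S2}

In this section we write the kinetic energy on a fixed cylinder and differentiate it twice. Only derivatives in $x$ will be estimated. For this reason the simplest straightening of the domain, used in \cite{HK} and near the boundary in \cite{Ya}, suffices in the whole jet, although it is merely Lipschitz on the axis.

\subsection{Change of coordinate}

Let $Q=\{\rho<1\}$ be the straight unit cylinder, with cylindrical coordinates $(\rho,x)$ and measure $\rho\,d\rho\,dx$. Let $D=(\partial_\rho,\rho^{-1}\partial_\theta,\partial_z)$ be its gradient in the cylindrical frame. For $u\in\U^\nu$, the map $\iota(\rho,x)=(\rho\eta(x),x)$ is bi-Lipschitz from $Q$ onto $\Omega$. For any $\phi\in H^1(\Omega)$ and $\varphi=\phi\circ\iota$,
\begin{equation}\label{A}
\begin{aligned}
\int_\Omega|\nabla\phi|^2&=\int_Q\Big[\varphi_\rho^2+\Big(\frac{\varphi_\theta}\rho-\frac{\eta_\theta}\eta\varphi_\rho\Big)^2+(\eta\varphi_z-\rho\eta_z\varphi_\rho)^2\Big]\\
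&=:\int_QAD\varphi\cdot D\varphi .
\end{aligned}
\end{equation}
The symmetric matrix $A$ is a polynomial in $\rho$ whose coefficients are smooth functions of $(q,\nabla q)$. The three linear forms in \eqref{A} are triangular in $D\varphi$, with diagonal $(1,1,\eta)$. Hence $A\ge cI$ on $\U^\nu_M$.

In mixed spaces such as $L^2H^\mu$, the first space refers to $\rho$, with measure $\rho\,d\rho$, and the second to $x$. The translations $\tau_h$ are isometries of $Q$ which commute with $D$. Thus Fourier multipliers in $x$ commute with $D$ and with the trace on $\{\rho=1\}$. We set
\[
W^\mu=\Lambda^{-\mu}H^1(Q),\qquad W_0^\mu=\Lambda^{-\mu}H_0^1(Q).
\]
By Poincar\'e's inequality in the disk, we may take $\|D\varphi\|_{L^2H^\mu}$ as the norm of $W^\mu_0$. Finally, let $\mathcal E\psi=\chi_0(\rho)e^{-(1-\rho)\Lambda}\psi$, where $\chi_0$ is smooth, vanishes for $\rho\le\frac12$, and $\chi_0(1)=1$. By Plancherel's theorem, $\mathcal E$ is bounded from $H^{\mu+\frac12}$ to $W^\mu$.

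\subsection{Elliptic regularity}

\begin{lemma}\label{lem:ell}
For $u\in\U^\nu$ and $f\in L^2(Q)^3$, let $S(u)f\in H^1_0(Q)$ be the unique solution of
\[
\int_QAD(S(u)f)\cdot D\chi=\int_Qf\cdot D\chi\qquad\text{for all }\chi\in H^1_0(Q).
\]
For $\mu=0$ and $\mu=\kappa$, the map $S$ is regular with values in $\mathcal L(L^2H^\mu,W_0^\mu)$.
\end{lemma}

\begin{proof}
Let $\Pi=S(u)$ in the case where $A$ is replaced by $I$. It commutes with translations, so it is bounded from $L^2H^\mu$ to $W^\mu_0$. The operator $\mathcal T=\Pi AD$ is a regular function of $u$ with values in $\mathcal L(W^\mu_0)$, and $S(u)=\mathcal T^{-1}\Pi$. It suffices to show that $\mathcal T$ is invertible on $W^\mu_0$, with inverse bounded on $\U^\nu_M$.

From $\int_QD\mathcal T\varphi\cdot D\varphi=\int_QAD\varphi\cdot D\varphi$ we get $\|\varphi\|_{W^0_0}\le C\|\mathcal T\varphi\|_{W^0_0}$. If $\varphi\in W_0^\kappa$, then
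\[
\mathcal T\Lambda^\kappa\varphi=\Lambda^\kappa\mathcal T\varphi-\Pi[\Lambda^\kappa,A]D\varphi .
\]
Lemma \ref{lem:comm}, applied for each $\rho$, gives $\|\varphi\|_{W_0^\kappa}\le C(\|\mathcal T\varphi\|_{W_0^\kappa}+\|\varphi\|_{W_0^{\kappa-\epsilon}})$. By interpolation and the first estimate, the last term can be dropped. Both estimates hold uniformly for the matrices $(1-\lambda)I+\lambda A$, $0\le\lambda\le1$, and for $\lambda=0$ the operator is the identity. The method of continuity \cite[Theorem 5.2]{GT} concludes the proof.
\end{proof}

From now on, $\varphi$ is the pull-back of the velocity potential, that is, $\varphi=\mathcal E\psi-S(u)(AD\mathcal E\psi)$. Since $\nu=\kappa+\frac12$ and $H^\kappa\subset L^\infty$, Lemma \ref{lem:ell} shows that
\begin{equation}\label{phi}
u\mapsto\varphi\in W^\kappa\quad\text{and}\quad u\mapsto D\varphi\in L^2L^\infty\quad\text{are regular.}
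\end{equation}

\subsection{Hamiltonian structure}

The Hamiltonian is $\Ham=\K+\frac\sigma2\mathcal A$, where the kinetic energy and the normalized area are
\[
\K(u)=\frac12\int_QAD\varphi\cdot D\varphi,\qquad
\mathcal A(q)=\int_\M\Big(\eta l-R-\frac qR\Big)dx=\int_\M\ell(q,\nabla q)\,dx,
\]
with
\[
\ell(q,p)=\Big(R^2+2q+\frac{p_1^2}{R^2+2q}+p_2^2\Big)^{1/2}-R-\frac qR .
\]
The function $\ell$ and its first derivatives vanish at the origin, and $\partial_p^2\ell$ is positive definite.

\begin{proposition}\label{prop:hess}
The function $\Ham$ is regular and $\Ham'(0)=0$. The Hessians $\K''(u)$ and $\Ham''(u)$ extend to bounded bilinear forms on $X^{1/2}=H^1\times H^{\frac12}$, and they are regular functions of $u$ with values in the space of such forms.
\end{proposition}

\begin{proof}
By Taylor's formula, $\ell(q,\nabla q)$ is a quadratic form in $(q,\nabla q)$ whose coefficients are regular with values in $L^\infty$. So $\mathcal A$ is regular and $\mathcal A'(0)=0$. Its Hessian is the integral of $\ell''(q,\nabla q)$ applied to $(\dot q_1,\nabla\dot q_1)$ and $(\dot q_2,\nabla\dot q_2)$, which is regular with values in the forms on $H^1$.

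The function $\K$ is regular by \eqref{phi}, and $\K'(0)=0$ because $\K$ is quadratic in $\psi$. Let a dot denote the derivative in a direction $w=(\dot q,\dot\psi)\in X^\nu$. Differentiating the equation $\int_QAD\varphi\cdot D\chi=0$, $\chi\in H_0^1(Q)$, we find
\begin{equation}\label{dotphi}
\dot\varphi=\mathcal E\dot\psi-S(u)\big(AD\mathcal E\dot\psi+\dot AD\varphi\big).
\end{equation}
The second derivative of $\varphi$ in two directions $w_1,w_2$ has zero trace, so it does not contribute to $\K''$. Hence
\begin{equation}\label{K2}
\begin{aligned}
\K''(u)[w_1,w_2]=\int_Q\Big(&AD\dot\varphi_1\cdot D\dot\varphi_2+\dot A_1D\varphi\cdot D\dot\varphi_2\\
&+\dot A_2D\varphi\cdot D\dot\varphi_1+\tfrac12\ddot A\,D\varphi\cdot D\varphi\Big).
\end{aligned}
\end{equation}
Here $\dot A$ is linear in $(\dot q,\nabla\dot q)$, and $\ddot A$ is bilinear in $(\dot q_1,\nabla\dot q_1)$ and $(\dot q_2,\nabla\dot q_2)$, with coefficients that are regular with values in $L^\infty(Q)$. By H\"older's inequality,
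\begin{align*}
\|\dot AD\varphi\|_{L^2(Q)}&\le C\|\dot q\|_{H^1}\|D\varphi\|_{L^2L^\infty},\\
\|\ddot A\,D\varphi\cdot D\varphi\|_{L^1(Q)}&\le C\|\dot q_1\|_{H^1}\|\dot q_2\|_{H^1}\|D\varphi\|^2_{L^2L^\infty}.
\end{align*}
By \eqref{phi} and Lemma \ref{lem:ell} with $\mu=0$, formula \eqref{dotphi} therefore defines a regular map of $u$ with values in $\mathcal L(X^{1/2},H^1(Q))$. Each term of \eqref{K2} is then a continuous multilinear expression in regular maps and in $w_1,w_2\in X^{1/2}$.
\end{proof}

The symplectic form
\[
\omega\big((q_1,\psi_1),(q_2,\psi_2)\big)=\int_\M(q_1\psi_2-\psi_1q_2)\,dx
\]
identifies $X^{-1}=H^{-\frac12}\times H^{-1}$ with the dual of $X^{1/2}$. As $\Ham'(u)w=\int_0^1\Ham''(\lambda u)[u,w]\,d\lambda$, we can define $F(u)\in X^{-1}$ by $\omega(F(u),w)=\Ham'(u)w$. Then
\[
F(0)=0,\qquad F(\tau_hu)=\tau_hF(u),\qquad \omega(F'(u)w_1,w_2)=\Ham''(u)[w_1,w_2],
\]
and Proposition \ref{prop:hess} says that
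\begin{equation}\label{Freg}
F'\ \text{is regular with values in }\mathcal L(X^{1/2},X^{-1}).
\end{equation}

\begin{proposition}\label{prop:ident}
If $u\in\U^{s_0}$, then $\partial_\psi\K=\eta G(\eta)\psi$ and $\partial_q\K=N$, and
\[
F(u)=\Big(\eta G(\eta)\psi,\ -N-\sigma\Big(H-\frac1{2R}\Big)\Big).
\]
\end{proposition}

\begin{proof}
Since $s_0>3$, $\eta$ and $\psi$ are $C^2$. An $H^1$ harmonic function with $C^{1,\alpha}$ values on a $C^{1,\alpha}$ boundary is $C^1$ up to this boundary \cite[Section 8.11]{GT}, so $\phi\in C^1(\overline\Omega)$. On $\Sigma$, the unit normal and the area element satisfy $\mathbf n\,dS=\eta(e_r-\bar\nabla\eta)\,dx$. It suffices to consider smooth, compactly supported variations.

For $w=(0,\dot\psi)$, Green's formula gives $\K'(u)w=\int_\Sigma\dot\psi\,\partial_{\mathbf n}\phi\,dS=\int_\M\dot\psi\,\eta G(\eta)\psi\,dx$.

For $w=(\dot q,0)$ we have $\dot\varphi\in H_0^1(Q)$, so $\K'(u)w=\frac12\int_Q\dot AD\varphi\cdot D\varphi$. Let $\iota_\epsilon$ be the straightening associated with $q+\epsilon\dot q$, and $\Xi_\epsilon=\iota_\epsilon\circ\iota^{-1}$. By \eqref{A}, $\K'(u)w$ is the derivative at $\epsilon=0$ of $\frac12\int_{\Xi_\epsilon(\Omega)}|\nabla(\phi\circ\Xi_\epsilon^{-1})|^2$. We have $\Xi_\epsilon=\mathrm{id}+\epsilon Y+O(\epsilon^2)$ in the Lipschitz norm, with $Y=\eta^{-2}\dot q\,re_r$. Changing variables and using $\Delta\phi=0$, we obtain
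\begin{align*}
\K'(u)w&=\int_\Omega\Big(\tfrac12|\nabla\phi|^2\diver Y-\nabla\phi\cdot(\nabla\phi\cdot\nabla)Y\Big)\\
&=\int_\Omega\diver\Big(\tfrac12|\nabla\phi|^2Y-(Y\cdot\nabla\phi)\nabla\phi\Big)
=\int_\M\Big(\frac{B^2+|V|^2}2-B\,G(\eta)\psi\Big)\dot q\,dx .
\end{align*}
By \eqref{N}, this is $\int N\dot q\,dx$. Finally, the variational derivative of $\int\eta l$ with respect to $\eta$ is
\[
l-\frac{|\bar\nabla\eta|^2}{l}-\partial_\theta\Big(\frac{\eta_\theta}{\eta l}\Big)-\eta\,\partial_z\Big(\frac{\eta_z}l\Big)=2\eta H .
\]
As $\dot q=\eta\dot\eta$, this gives $\partial_q\mathcal A=2H-1/R$.
\end{proof}

\section{Estimates of the vector field}\label{S3}

We now derive from \eqref{Freg} the estimates on $F$ needed for the Cauchy problem. The interior of the fluid plays no further role, except for one use of the trace theorem.

\subsection{Tame estimates}

\begin{proposition}\label{prop:tame}
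Let $\mu\ge\nu$. The map $F:\U^\mu\to X^{\mu-\frac32}$ is $C^\infty$. For $m\ge0$ and $u\in\U^\nu_M\cap X^\mu$,
\begin{equation}\label{tame}
\|F^{(m)}(u)[w_1,\dots,w_m]\|_{\mu-\frac32}\le C\sum_{i=1}^m\|w_i\|_\mu\prod_{p\ne i}\|w_p\|_\nu+C\|u\|_\mu\prod_{p=1}^m\|w_p\|_\nu .
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathbf u=(u,w_1,\dots,w_m)$ and $\Gamma(\mathbf u)=F^{(m)}(u)[w_1,\dots,w_m]$. By homogeneity, it suffices to prove $\|\Gamma(\mathbf u)\|_{\mu-3/2}\le C\|\mathbf u\|_\mu$ when all $\|w_i\|_\nu\le1$.

The map $\Gamma$ commutes with translations and $\Gamma(0)=0$. By \eqref{Freg} and the symmetry of the derivatives of $F$, any one of their arguments may be measured in $X^{1/2}$, the others being measured in $X^\nu$. Hence $\Gamma'$ is smooth with values in $\mathcal L((X^{1/2})^{m+1},X^{-1})$, and all its derivatives are bounded on the convex set $\U^\nu_{2M}\times\{\|w\|_\nu\le1\}^m$.

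Let $\mathbf u_j=P_j\mathbf u$ for $j\ge j_0$, and $\mathbf u_{j_0-1}=0$. These points lie in that convex set by \eqref{j0}. We have $\Gamma(\mathbf u)=\sum_{j\ge j_0}g_j$ in $X^{-1}$, where $g_j=\Gamma(\mathbf u_j)-\Gamma(\mathbf u_{j-1})$, and
\[
\tau_hg_j=\int_0^1\Gamma'\big(\tau_h(\mathbf u_{j-1}+\lambda\Delta_j\mathbf u)\big)\,\tau_h\Delta_j\mathbf u\,d\lambda .
\]
Differentiate this identity $p$ times in $h$. Each derivative falls on a function with spectrum in $\{|\xi|\le2^j\}$, and so costs a factor $C2^j$. Therefore, for every $p\in\N$,
\[
\|g_j\|_{p-1}\le C2^{pj}\|\Delta_j\mathbf u\|_{\frac12}\le C2^{(p+\frac12-\mu)j}\|\Delta_j\mathbf u\|_\mu .
\]
We use this for $p=0$ and for some $p>\mu$. Lemma \ref{lem:sum} then gives \eqref{tame}. The smoothness of $F$ follows by applying \eqref{tame} to the integral remainder in Taylor's formula.
\end{proof}

\subsection{Coercivity of the Hessian}

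In \eqref{K2}, the kinetic energy seems to be of the same order in $\dot q$ as the area. Formula \eqref{N} shows that it is in fact of lower order.

\begin{proposition}\label{prop:garding}
For $u\in\U^{s_0}_M$ and $w\in X^{1/2}$,
\begin{equation}\label{garding}
\Ham''(u)[w,w]\ge c\|w\|_{\frac12}^2-C\|w\|_{-1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
By density we may assume $w=(\dot q,\dot\psi)\in X^{s_0}$. Let $g=\eta G(\eta)\psi$ be the first component of $F(u)$. By \eqref{N}, $N$ is a smooth function of $(q,\nabla q,\nabla\psi,g)$. By Proposition \ref{prop:tame}, these arguments are bounded in $H^{s_0-1}\subset W^{1,\infty}$ and depend smoothly on $u\in\U^{s_0}_M$. Thus $\dot N$ is a linear combination of $\dot q,\nabla\dot q,\nabla\dot\psi,\dot g$ with coefficients bounded in $W^{1,\infty}$. Such coefficients are multipliers of $H^{-\frac12}$, and $\|\dot g\|_{H^{-1/2}}\le C\|w\|_{1/2}$ by \eqref{Freg}. Hence $\|\dot N\|_{H^{-1/2}}\le C\|w\|_{1/2}$. Since $\partial_q\K=N$, this means that
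\[
\big|\K''(u)[w,(p,0)]\big|\le C\|w\|_{\frac12}\|p\|_{H^{1/2}}\qquad\text{for all }p\in H^1 .
\]
We apply this with $(\dot q,2\dot\psi)$ in place of $w$. Since $\K$ is quadratic in $\psi$,
\[
\K''(u)[w,w]=2\K(q,\dot\psi)+\K''(u)\big[(\dot q,2\dot\psi),(\dot q,0)\big]\ge2\K(q,\dot\psi)-C\|w\|_{\frac12}\|w\|_0 .
\]
For any $\chi\in H^1(Q)$ with trace $\dot\psi$, the trace theorem and Friedrichs' inequality in the disk give $\|\dot\psi\|_{H^{1/2}}\le C(\|D\chi\|_{L^2}+\|\dot\psi\|_{L^2})$. As $A\ge cI$, we get
\[
\K(q,\dot\psi)\ge c\|\dot\psi\|^2_{H^{1/2}}-C\|\dot\psi\|^2_{L^2}.
\]
The positivity of $\partial_p^2\ell$ gives $\mathcal A''(q)[\dot q,\dot q]\ge c\|\dot q\|_{H^1}^2-C\|\dot q\|_{H^1}\|\dot q\|_{L^2}$. Altogether, $\Ham''(u)[w,w]\ge c\|w\|_{1/2}^2-C\|w\|_{1/2}\|w\|_0$. We conclude by interpolating $X^0$ between $X^{1/2}$ and $X^{-1}$.
\end{proof}

\begin{corollary}\label{cor:ell}
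Let $u\in\U^{s_0}_M$, $n\in\N$, $w=P_nw\in X^{1/2}$ and $\mu\in\{1,\frac32\}$. Then
\[
\|w\|_\mu\le C\big(\|P_nF'(u)w\|_{\mu-\frac32}+\|w\|_{\frac12}\big).
\]
\end{corollary}

\begin{proof}
Let $y=P_nF'(u)w$. Since $\Ham''(u)[w,w]=\omega(y,w)$, \eqref{garding} gives $\|w\|_{1/2}\le C(\|y\|_{-1}+\|w\|_{-1})$. We apply this inequality to $\tau_hu$ and $\delta_hw$, for which
\[
P_nF'(\tau_hu)\delta_hw=\delta_hy-P_n\big(F'(\tau_hu)-F'(u)\big)w .
\]
By \eqref{Freg} and $\|\delta_hu\|_\nu\le|h|\,\|u\|_{s_0}$, we obtain
\[
\|\delta_hw\|_{\frac12}\le C\big(\|\delta_hy\|_{-1}+|h|\,\|w\|_{\frac12}\big).
\]
For $\mu=\frac32$, divide by $|h|$ and let $h\to0$ along each axis. For $\mu=1$, square and integrate against $|h|^{-3}dh$ over $|h|\le1$, recalling that $1+\int_{|h|\le1}|e^{ih\cdot\xi}-1|^2|h|^{-3}dh$ is comparable to $\langle\xi\rangle$.
\end{proof}

\section{Cauchy problem}\label{S4}

This section proves Theorems \ref{thm:main} and \ref{thm:flow}. The map $(\eta-R,\psi)\mapsto(q,\psi)$ and its inverse are Lipschitz in $X^s$ on bounded sets where $\eta$ has a positive lower bound. By Propositions \ref{prop:ident} and \ref{prop:tame}, a solution of \eqref{WW} that is continuous in $X^s$ is $C^1$ in $X^{s-3/2}$, and \eqref{WW} is equivalent to $u_t=F(u)$. So it suffices to prove both theorems for this equation, with data in $\U^s_M$.

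\subsection{Construction of approximate solutions}

For $n\in\N\cup\{\infty\}$, we consider
\begin{equation}\label{gal}
u_t=P_nF(u),\qquad u=P_nu .
\end{equation}
For finite $n$, all the norms $\|\cdot\|_\mu$ are equivalent on the range of $P_n$. Then \eqref{gal} is a smooth ordinary differential equation on an open subset of a Hilbert space, and its solutions are $C^\infty$ in time with values in every $X^\mu$.

\begin{definition}
An \emph{$M$-solution with cutoff $n$} is a solution $u\in C([0,T];X^{s_0})$ of \eqref{gal}, with $T\le1$, which takes its values in $\U^{s_0}_M$.
\end{definition}

By Proposition \ref{prop:tame}, an $M$-solution is $C^1$ with values in $X^\nu$, and
\begin{equation}\label{ut}
\|u_t\|_\nu\le\|F(u)\|_\nu\le C .
\end{equation}

For $\beta\in\N^3$, let $\partial^\beta=\partial_t^{\beta_0}\partial_\theta^{\beta_1}\partial_z^{\beta_2}$ and $[\beta]=\frac32\beta_0+\beta_1+\beta_2$. If $n$ is finite and $\beta\ne0$, translation invariance and the chain rule give
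\begin{equation}\label{diff}
\partial_t\partial^\beta u=P_nF'(u)\partial^\beta u+P_nf_\beta .
\end{equation}
Here $f_\beta$ is a finite sum of terms $F^{(m)}(u)[\partial^{\beta^1}u,\dots,\partial^{\beta^m}u]$ with $m\ge2$, $\beta^i\ne0$ and $\beta^1+\dots+\beta^m=\beta$.

\begin{lemma}\label{lem:count}
For an $M$-solution with finite cutoff, at each time,
\begin{align}
\|\partial^\beta u\|_\mu&\le C\|u\|_{\mu+[\beta]}&&(\mu\ge\tfrac12),\label{c1}\\
\|f_\beta\|_{\mu-\frac32}&\le C\|u\|_{\mu+[\beta]-1}&&(\mu\ge\nu),\label{c2}\\
\|f_{(k,0,0)}\|_{\frac12}&\le C\|u\|_{\mu_k},&&\text{where }\mu_k:=\tfrac{3k+1}2 .\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu\ge\nu$, $\delta\in\{1,\frac32\}$ and $m\ge1$. Let $\beta=\beta^1+\dots+\beta^m$, where each $\beta^i$ satisfies \eqref{c1} and $[\beta^i]\ge\delta$. We claim that
\begin{equation}\label{c4}
\|F^{(m)}(u)[\partial^{\beta^1}u,\dots,\partial^{\beta^m}u]\|_{\mu-\frac32}\le C\|u\|_{\mu+[\beta]-(m-1)\delta}.
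\end{equation}
Indeed, by \eqref{tame} the left side is at most
\[
C\sum_i\|u\|_{\mu+[\beta^i]}\prod_{p\ne i}\|u\|_{\nu+[\beta^p]}+C\|u\|_\mu\prod_p\|u\|_{\nu+[\beta^p]} .
\]
By \eqref{convex} with $c=\nu$, the last term is controlled by the sum. To each term of the sum we apply \eqref{convex} $m-1$ times, with $c=\nu+\delta\le s_0$. As $\|u\|_c\le M$, the claim follows.

It is enough to prove \eqref{c1} for $\partial_t^k$, and we argue by induction on $k$. The case $k=0$ is trivial, and $k=1$ is \eqref{tame} with $m=0$. The step from $k$ to $k+1$ follows from \eqref{diff} and from \eqref{c4} at the index $\mu+\frac32\ge\nu$. Now \eqref{c4} holds without restriction. Taking $m\ge2$, it gives \eqref{c2} for $\delta=1$, and \eqref{c3} for $\delta=\frac32$ and $\mu=2$.
\end{proof}

Conversely, time derivatives control space derivatives.

\begin{lemma}\label{lem:back}
For an $M$-solution with finite cutoff and $k\ge1$, at each time,
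\[
\|u\|_{\mu_k}\le C\big(\|\partial_t^ku\|_{\frac12}+\|u\|_{\frac12}\big).
\]
\end{lemma}

\begin{proof}
Let $0\le i<k$. Write $\mu_{k-i}=\mu+p$ with $\mu\in\{1,\frac32\}$ and an integer $p\ge1$. Let $\beta=(i,\beta_1,\beta_2)$ with $\beta_1+\beta_2=p$, so that $[\beta]=\mu_k-\mu\le\mu_k-1$. We apply Corollary \ref{cor:ell} to \eqref{diff}. Using $\mu<\nu$, then \eqref{c2} and \eqref{c1}, we get
\begin{align*}
\|\partial^\beta u\|_\mu&\le C\big(\|\partial_t\partial^\beta u\|_{\mu-\frac32}+\|f_\beta\|_{\nu-\frac32}+\|\partial^\beta u\|_{\frac12}\big)\\
&\le C\big(\|\partial_t^{i+1}u\|_{\mu_{k-i-1}}+\|u\|_{\mu_k-\epsilon}\big),\qquad\epsilon:=2-\nu\in\,]0,\tfrac12[ .
\end{align*}
By \eqref{c1}, $\|\partial_t^iu\|_{1/2}\le C\|u\|_{\mu_k-\epsilon}$ as well. Summing over $\beta$, we obtain
\[
\|\partial_t^iu\|_{\mu_{k-i}}\le C\big(\|\partial_t^{i+1}u\|_{\mu_{k-i-1}}+\|u\|_{\mu_k-\epsilon}\big).
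\]
These $k$ inequalities give $\|u\|_{\mu_k}\le C(\|\partial_t^ku\|_{1/2}+\|u\|_{\mu_k-\epsilon})$. It remains to interpolate the last norm between $X^{\mu_k}$ and $X^{1/2}$.
\end{proof}

\subsection{Energy estimates}

The following lemma is the rigorous form of \eqref{idea}.

\begin{lemma}\label{lem:energy}
Let $u,v$ be $M$-solutions on $[0,T]$, and $\mathsf F(t)=\int_0^1F'(v+\lambda(u-v))\,d\lambda$. Let $n\in\N\cup\{\infty\}$, $w\in C^1([0,T];X^{1/2})$ and $f\in C([0,T];X^{1/2})$ satisfy $w_t=P_n\mathsf Fw+f$. Then
\[
\|w(t)\|_{\frac12}\le C\Big(\|w(0)\|_{\frac12}+\int_0^t\|f\|_{\frac12}\,dt'\Big).
\]
\end{lemma}

\begin{proof}
The form $b(w_1,w_2)=\omega(\mathsf Fw_1,w_2)$ is an average of Hessians at points of $\U^{s_0}_M$. It is therefore symmetric and satisfies \eqref{garding}. By \eqref{Freg} and \eqref{ut}, $b$ and $\partial_tb$ are bounded on $X^{1/2}$. For $C_1$ large,
\[
E=b(w,w)+C_1\|w\|_{-1}^2
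\]
is comparable to $\|w\|_{1/2}^2$. The function $y=P_n\mathsf Fw=w_t-f$ belongs to $X^{1/2}$ and $y=P_ny$, so
\[
b(w,y)=\omega(P_n\mathsf Fw,y)=\omega(y,y)=0 .
\]
Since $\|w_t\|_{-1}\le C\|w\|_{1/2}+\|f\|_{1/2}$, it follows that
\[
\frac{dE}{dt}=(\partial_tb)(w,w)+2b(w,f)+2C_1(w,w_t)_{X^{-1}}\le CE+C\sqrt E\,\|f\|_{\frac12}.
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $u,v$ be $M$-solutions on $[0,T]$ with cutoffs $n\ge n'$. For $t\in[0,T]$,
\begin{equation}\label{lip}
\|u(t)-v(t)\|_{\frac12}\le C\big(\|u(0)-v(0)\|_{\frac12}+2^{-n'}\big),
\end{equation}
and the term $2^{-n'}$ is absent if $n=n'$. If $n$ is finite, then for every $k\ge1$,
\begin{equation}\label{high}
\|u(t)\|_{\mu_k}\le C\|u(0)\|_{\mu_k}.
\end{equation}
\end{proposition}

\begin{proof}
The difference $w=u-v$ solves $w_t=P_n\mathsf Fw+(P_n-P_{n'})F(v)$. The last term vanishes if $n=n'$. Otherwise its norm in $X^{1/2}$ is at most $C2^{-n'}$, by \eqref{ut} and $\nu-\frac12>1$. So \eqref{lip} follows from Lemma \ref{lem:energy}. Taking $v=0$, we get $\|u(t)\|_{1/2}\le C\|u(0)\|_{1/2}$.

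Next, apply Lemma \ref{lem:energy} with $v=u$ to the equation \eqref{diff} for $\partial_t^ku$. By \eqref{c1} and \eqref{c3},
\[
\|\partial_t^ku(t)\|_{\frac12}\le C\Big(\|u(0)\|_{\mu_k}+\int_0^t\|u\|_{\mu_k}\,dt'\Big).
\]
By Lemma \ref{lem:back}, the same bound holds for $\|u(t)\|_{\mu_k}$. Gronwall's lemma gives \eqref{high}.
\end{proof}

\subsection{Convergence of approximate solutions and uniqueness}

Fix $M$, the integer $j_0$ of \eqref{j0}, and $k$ such that $\mu_k>s$. For $u_0\in X^s$, set
\[
c_j=\sum_{i=j_0}^j2^{-(\mu_k-s)(j-i)}\|\Delta_iu_0\|_s,\qquad \varepsilon_j(u_0)=\Big(\sum_{i>j}c_i^2\Big)^{1/2}.
\]
By Young's inequality, $\sum_jc_j^2\le C\|u_0\|_s^2$. Thus $\varepsilon_j$ is a seminorm on $X^s$, with
\begin{equation}\label{eps}
\varepsilon_j(u_0)\le C\|u_0\|_s,\qquad\lim_{j\to\infty}\varepsilon_j(u_0)=0 .
\end{equation}
For $u_0\in\U^s_M$ and $j_0\le j\le n<\infty$, let $u^{n,j}$ be the solution of \eqref{gal} with cutoff $n$ and data $P_ju_0\in\U^s_{2M}$. We write $u^n=u^{n,n}$.

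\begin{proposition}\label{prop:conv}
There is $T>0$, independent of $u_0\in\U^s_M$, $n$ and $j$, such that all the $u^{n,j}$ are $4M$-solutions on $[0,T]$. Moreover, there are $\vartheta>0$ and constants $C_j$ such that, for $u_0,v_0\in\U^s_M$ and $j_0\le j\le n'\le n$,
\begin{equation}\label{master}
\sup_{[0,T]}\|u^n-v^{n'}\|_s\le C\big(\varepsilon_j(u_0)+\varepsilon_j(v_0)\big)+C_j\big(\|u_0-v_0\|_s+2^{-n'}\big)^\vartheta .
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$, and consider an interval on which the finitely many functions $u^{n,j}$ are all $4M$-solutions. Set $u^{n,j_0-1}=0$ and $g_j=u^{n,j}-u^{n,j-1}$. By Proposition \ref{prop:apriori},
\begin{align*}
\|g_j\|_{\frac12}&\le C\|\Delta_ju_0\|_{\frac12}\le C2^{(\frac12-s)j}c_j,\\
\|g_j\|_{\mu_k}&\le C\|P_ju_0\|_{\mu_k}\le C2^{(\mu_k-s)j}c_j .
\end{align*}
Lemma \ref{lem:sum} yields, on this interval,
\begin{equation}\label{tail}
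\|u^{n,j}\|_s\le C\|u_0\|_s,\qquad\|u^n-u^{n,j}\|_s\le C\varepsilon_j(u_0).
\end{equation}
By \eqref{ut}, $\|u^{n,j}(t)-P_ju_0\|_\nu\le Ct$. Interpolating with \eqref{tail}, we get
\[
\|u^{n,j}(t)-P_ju_0\|_{s_0}\le Ct^{(s-s_0)/(s-\nu)} .
\]
We can therefore choose $T\in\,]0,1[$, depending only on $M$ and the fixed parameters, so that $u^{n,j}(t)\in\U^{s_0}_{3M}$ for all $t\le T$ in the interval. The closure of $\U^{s_0}_{3M}$ lies in the open set $\U^{s_0}_{4M}$, and the vector field is bounded there. By continuation, the $u^{n,j}$ are $4M$-solutions on all of $[0,T]$.

Finally, \eqref{lip} gives $\|u^{n,j}-v^{n',j}\|_{1/2}\le C(\|u_0-v_0\|_s+2^{-n'})$, while \eqref{high} bounds both functions in $X^{\mu_k}$ by $C2^{(\mu_k-s)j}$. By interpolation, $\|u^{n,j}-v^{n',j}\|_s$ is bounded by the last term of \eqref{master}. Adding \eqref{tail} for $u_0$ and for $v_0$ proves \eqref{master}.
\end{proof}

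\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $v_0=u_0$ in \eqref{master}. Let $n'\to\infty$ and then $j\to\infty$. By \eqref{eps}, $(u^n)$ is a Cauchy sequence in $C([0,T];X^s)$. Its limit $u$ satisfies $R^2+2q\ge1/(4M)$, and $\eta$ is bounded above by Sobolev embedding. Since $F:\U^s\to X^{s-3/2}$ is continuous, we can pass to the limit in
\[
u^n(t)=P_nu_0+\int_0^tP_nF(u^n)\,dt' .
\]
Thus $u_t=F(u)$ and $u(0)=u_0$.

Now consider two solutions, continuous with values in $\U^s$. On any compact interval of length at most $1$, both are $M'$-solutions with cutoff $\infty$ for some $M'$. If they agree at the initial time of the interval, they agree throughout it by \eqref{lip}. This proves uniqueness.
\end{proof}

\subsection{Continuity in initial data}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The time $T$ of Proposition \ref{prop:conv} is the same for all data in $\U^s_M$. Let $u,v$ be the solutions with data $u_0,v_0\in\U^s_M$. By \eqref{eps}, $\varepsilon_j(v_0)\le\varepsilon_j(u_0)+C\|u_0-v_0\|_s$. Letting $n=n'\to\infty$ in \eqref{master}, we obtain
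\[
\sup_{[0,T]}\|u-v\|_s\le C\varepsilon_j(u_0)+C\|u_0-v_0\|_s+C_j\|u_0-v_0\|_s^\vartheta .
\]
Let $v_0\to u_0$ in $X^s$ and then $j\to\infty$. The right side tends to $0$.
\end{proof}

\begin{remark}
Let $3<s'\le s$ and choose $s_0<s'$. Proposition \ref{prop:conv}, applied with $s'$, gives an interval on which the $u^{n,j}$ are $4M$-solutions. This is all that is needed for \eqref{tail} at the index $s$, and hence for convergence in $X^s$. So the time of existence depends only on $\inf\eta_0$ and on the norm of the data in $H^{s'+\frac12}\times H^{s'}$.
\end{remark}

\appendix

\section{Elementary facts on Sobolev spaces}\label{SA}

For $a>1$, $H^a(\M)$ is an algebra contained in $L^\infty$. Let $f$ be smooth on a convex open neighborhood $O$ of $0$. The classical composition theorem \cite[Section 2.8]{BCD} states that $f(v)-f(0)$ stays bounded in $H^a$ when $v$ stays bounded in $H^a$ and takes its values in a fixed compact subset of $O$. Applying this to the derivatives of $f$ in Taylor's formula shows that $v\mapsto f(v)-f(0)$ is $C^\infty$ in $H^a$, with all derivatives bounded on such sets.

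\begin{lemma}\label{lem:comm}
If $0<\epsilon<\min(1,\kappa-1)$, then $\|[\Lambda^\kappa,b]g\|_{L^2}\le C\|b\|_{H^\kappa}\|g\|_{H^{\kappa-\epsilon}}$.
\end{lemma}

\begin{proof}
Considering separately $|\xi-\zeta|\ge\langle\zeta\rangle$ and $|\xi-\zeta|<\langle\zeta\rangle$, we find
\[
|\langle\xi\rangle^\kappa-\langle\zeta\rangle^\kappa|\le C\big(\langle\xi-\zeta\rangle^\kappa+\langle\xi-\zeta\rangle^\epsilon\langle\zeta\rangle^{\kappa-\epsilon}\big).
\]
By Young's inequality, $\|[\Lambda^\kappa,b]g\|_{L^2}\le C(\|b\|_{H^\kappa}\|\hat g\|_{L^1}+\|\langle\cdot\rangle^\epsilon\hat b\|_{L^1}\|g\|_{H^{\kappa-\epsilon}})$. Since $\kappa-\epsilon>1$, the two $L^1$ norms are bounded by $C\|g\|_{H^{\kappa-\epsilon}}$ and $C\|b\|_{H^\kappa}$ respectively.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $a<\mu<b$ and $(c_j)\in\ell^2$. If $\|g_j\|_\alpha\le2^{(\alpha-\mu)j}c_j$ for $\alpha=a$ and $\alpha=b$, then $\sum_jg_j$ converges in $X^\mu$, and $\|\sum_jg_j\|_\mu^2\le C\sum_jc_j^2$.
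\end{lemma}

\begin{proof}
By interpolation, the hypothesis holds for $\alpha=\mu\pm\epsilon$ with $\epsilon>0$ small. For $i\le j$,
\[
|(g_i,g_j)_{X^\mu}|\le\|g_i\|_{\mu+\epsilon}\|g_j\|_{\mu-\epsilon}\le2^{-\epsilon(j-i)}c_ic_j .
\]
It remains to sum over $i$ and $j$, using $2c_ic_j\le c_i^2+c_j^2$.
\end{proof}

\end{document}
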